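\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Fb}{\overline F}
\newcommand{\Vb}{\overline V}
\newcommand{\Mb}{\overline M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Transcendental Euclidean minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A totally positive definite quadratic lattice over a totally real field has a Euclidean minimum, which generalizes the Euclidean minima of totally real fields, CM fields and definite quaternion orders. For one-dimensional lattices over real quadratic fields, Barnes and Swinnerton-Dyer conjectured that this number is rational. We settle the rationality question for lattices of unrestricted dimension:\\
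(1) Over every real quadratic field there is a lattice whose Euclidean minimum is transcendental, and is neither attained nor isolated.\\
(2) Over every other totally real field, the Euclidean minimum is always attained and rational.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Background}

Let $F$ be a totally real number field, with ring of integers $\cO_F$ and norm $N$. A totally positive definite quadratic form $Q$ over $\cO_F$ in $k$ variables is called Euclidean if for each $x\in F^k$ there is $y\in\cO_F^k$ with $N(Q(x-y))<1$; see Clark \cite{Cl12}. The best constant in this inequality is the subject of the present paper.

\begin{definition}
A {\bf definite lattice} over $F$ is a triple $\cL=(V,Q,\Lambda)$, where $Q$ is a totally positive definite quadratic form on a finite-dimensional $F$-space $V$, and $\Lambda$ is a finitely generated subgroup spanning $V$ over $\bQ$. For $x\in\Vb=V\otimes_\bQ\bR$, put
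\[
m_\cL(x)=\inf_{v\in x+\Lambda}N(Q(v)).
\]
The {\bf Euclidean spectrum} of $\cL$ is $\Spec(\cL)=m_\cL(V)$. Its {\bf Euclidean minimum} and {\bf inhomogeneous minimum} are
\[
M(\cL)=\sup_{x\in V}m_\cL(x),\qquad \Mb(\cL)=\sup_{x\in\Vb}m_\cL(x).
\]
\end{definition}

When $\Lambda=\cO_F^k$, the number $M(\cL)$ is also known as the Euclideanity of $Q$ \cite{CJ14}. The form $x^2$ on $\cO_F$ gives the square of the Euclidean minimum of $F$. The relative norm of a CM extension of $F$ gives the Euclidean minimum of that field, and the reduced norm gives the Euclidean minimum of a totally definite quaternion order.

Three questions about these numbers go back to the work of Barnes and Swinnerton-Dyer \cite{BS52a,BS52b}:
\begin{enumerate}
\item Is $M(\cL)$ {\bf attained}, that is, does it belong to $\Spec(\cL)$?
\item Is $M(\cL)$ rational, or at least algebraic?
\item Is $M(\cL)$ isolated in $\Spec(\cL)$?
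\end{enumerate}
They conjectured affirmative answers for indefinite binary forms over $\bZ$, which correspond to one-dimensional lattices over real quadratic fields. Lemmermeyer \cite{L11} conjectured that the Euclidean minimum of every number field is attained. The attainment problem for quadratic forms is discussed by Clark and Jagy \cite{CJ14}.

Positive results are available when there are enough units. Using Berend's theorem \cite{B83}, Cerri \cite{Ce06} proved that the Euclidean minimum of a number field of unit rank at least $2$ is rational, and that it is isolated if the field is not CM. Shapira and Wang \cite{SW14} proved isolation for CM fields of unit rank at least $3$. McGown \cite{M15} extended the rationality theorem to ideal classes in rings of $S$-integers with $\#S\geq3$, and Bayer-Fluckiger, Cerri and Chaubert \cite{BCC09} studied orders in division algebras.

These methods do not apply in unit rank $1$, where the dynamics is that of a single hyperbolic automorphism. Irrational and non-isolated minima do occur for weighted norms, which involve a real parameter \cite{CL00}. To our knowledge, however, no number field, order or quadratic form with an irrational Euclidean minimum has been found.

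\subsection{Statement of main results}

We show that in unit rank $1$ all three questions have negative answers.

\begin{theorem}\label{main}
Over every real quadratic field $F$ there is a definite lattice $\cL$ such that $M(\cL)=\Mb(\cL)$ is transcendental.

If $\cO_F=\bZ[\sqrt{a^2-1}]$ for an integer $a\geq2$, then $\cL$ can be taken to be $\cO_F^k$ with a quadratic form having coefficients in $\cO_F$.
\end{theorem}

The second statement applies whenever $a^2-1$ is squarefree. It therefore covers infinitely many rings of integers, the first being $\bZ[\sqrt3]$.

\begin{corollary}\label{notattained}
For the lattices in Theorem \ref{main}, $M(\cL)$ is not attained and is an accumulation point of $\Spec(\cL)$.
\end{corollary}

In the other degrees a short argument along Cerri's lines applies. This gives a complete answer to questions (1) and (2) in terms of the ground field.

\begin{theorem}\label{dichotomy}
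For a totally real field $F$, the following are equivalent:
\begin{enumerate}
\item[(i)] $[F:\bQ]\neq2$;
\item[(ii)] $M(\cL)$ is attained for every definite lattice $\cL$ over $F$;
\item[(iii)] $M(\cL)$ is rational for every definite lattice $\cL$ over $F$;
\item[(iv)] $M(\cL)$ is algebraic for every definite lattice $\cL$ over $F$.
\end{enumerate}
\end{theorem}

Our lattices have large dimension, which we do not estimate. The original conjecture of Barnes and Swinnerton-Dyer is not decided here, nor are the cases of quartic CM fields and quaternion orders. Theorem \ref{main} does show that a proof in those cases has to use more than the compactness of the torus and the hyperbolicity of a unit.

The proof has two parts. In Section \ref{secreal} we show that the problem of keeping an orbit away from finitely many prescribed balls can be built into a definite lattice. In Sections \ref{secfold} and \ref{secproof} we choose the balls so that the optimal orbits are coded by a paperfolding sequence. Aperiodic optimal orbits are familiar in ergodic optimization, where they appear at specially chosen real parameters \cite{BM02}. Here all the data are algebraic, and the exact ties needed for aperiodicity come from a symmetry combining time reversal with a permutation of coordinates.

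\section{Generalities}

\subsection{Relation with the group of units}

We regard $m_\cL$ as a function on the torus $\Vb/\Lambda$. Points of $V/\Lambda$ are called {\bf rational}; they are the torsion points. The units of $\cO_F$ that preserve $\Lambda$ form a subgroup $U$ of finite index. The following facts are standard for number fields (see \cite{Ce06} and \cite[\S2.2]{SW14}).

\begin{lemma}\label{basic}
The function $m_\cL$ is $U$-invariant and upper semicontinuous, and it takes rational values at rational points.
\end{lemma}

\begin{proof}
We have $N(Q(uv))=N(Q(v))$ for $u\in U$, and $m_\cL$ is an infimum of continuous functions. If $x\in V$, then the values of $N\circ Q$ on $x+\Lambda$ are non-negative rationals with bounded denominator, so the infimum is one of them.
\end{proof}

\subsection{Fields of degree other than two}

We need the following case of Berend's theorem. Its hypotheses are verified for unit groups in \cite{Ce06} and \cite[\S3.1]{SW14}.

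\begin{theorem}[Berend \cite{B83}]\label{berend}
Let $F$ be totally real of degree at least $3$, let $\Fb=F\otimes_\bQ\bR$, and let $U\subset\cO_F^*$ have finite index. A closed $U$-invariant proper subset of $\Fb/\cO_F$ is a finite set of torsion points.
\end{theorem}

\begin{proposition}\label{positive}
If $[F:\bQ]\neq2$, then $\Mb(\cL)=m_\cL(x)$ for some $x\in V$.
\end{proposition}

\begin{proof}
If $F=\bQ$, the maximum of $m_\cL$ occurs at a vertex of a Voronoi cell, and these vertices are rational.

Suppose $[F:\bQ]\geq3$. Choose a basis of $V$ such that $\cO_F^k\subset\Lambda$. By Lemma \ref{basic}, the points of $(\Fb/\cO_F)^k$ where $m_\cL$ is maximal form a non-empty closed $U$-invariant set. Its projection to the first factor contains a torsion point by Theorem \ref{berend}. The fibre over that point is non-empty, closed, and invariant under a subgroup of finite index in $U$. By induction on $k$, the set contains a torsion point.
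\end{proof}

\subsection{Notation in real quadratic fields}

From now on $F\subset\bR$ is real quadratic, with conjugation $u\mapsto u'$. We identify $\Fb$ with $\bR^2$ by $u\mapsto(u,u')$, and write its elements as $(u^+,u^-)$. Thus
\begin{equation}\label{expand}
N(B+u)=B^2+B\Tr u+N(u)\qquad(B\in\bR,\ u\in\Fb).
\end{equation}

By Pell's equation, $F$ contains a unit
\[
\eta=a+\sqrt{a^2-1},\qquad a\in\bZ,\ a\geq2.
\]
Fix one, and put $R=\bZ[\eta]$. In the second case of Theorem \ref{main} we choose $\eta$ so that $R=\cO_F$. Multiplication by $\eta$ on $\Fb$ is the map $(u^+,u^-)\mapsto(\eta u^+,\eta^{-1}u^-)$. Orbits always refer to the group $\eta^\bZ$.

\begin{lemma}\label{expansive}
Suppose $\eta\Lambda=\Lambda$, fix a norm on $\Vb$, and let $Z\subset\Vb/\Lambda$ be finite and invariant. There is $\rho>0$ such that a point whose orbit stays within distance $\rho$ of $Z$ belongs to $Z$.
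\end{lemma}

\begin{proof}
Write $\eta^jx=z_j+v_j$ with $z_j\in Z$ and $v_j\in\Vb$ of norm at most $\rho$. For small $\rho$ we must have $z_{j+1}=\eta z_j$ and $v_{j+1}=\eta v_j$. The only bounded orbit in $\Vb$ is $\{0\}$, so $x=z_0$.
\end{proof}

\section{Lattices with prescribed obstacles}\label{secreal}

\subsection{Two auxiliary modules}

Put
\[
\theta=\frac{\eta+1}{\eta-1}=\sqrt{\frac{a+1}{a-1}},\qquad \xi=\frac{1+\theta}2.
\]
Then $\theta'=-\theta$ and $1<\theta\leq\sqrt3$. Moreover
\[
\eta=a+(a-1)\theta,\qquad \eta\theta=(a+1)+a\theta.
\]
We use the $R$-modules
\[
\fb=\bZ+\bZ\theta,\qquad
\fa=\frac2{\eta-1}R=\{x+y\theta\in\fb: x\equiv y\bmod2\}.
\]
The formulas above show that the classes $1+\fa$ and $\xi+\fb$ are fixed by $\eta$ and by $-1$.

The next lemma amounts to the classical determination of the Euclidean minimum of $R$; compare \cite{BS52a}. The reduction in part (1) is a well-known argument, used for instance in \cite{ACH65}.

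\begin{lemma}\label{unary}
There is $\lambda\in(0,1)$ with the following properties.
\begin{enumerate}
\item If $t\in1+\fa$, then either $t\in\pm\eta^\bZ$ or $|N(t)|\geq\lambda^{-1}$.
\item The orbit of every other point of $\Fb/\fa$ contains a class represented by some $t$ with $|N(t)|\leq\lambda$. This $t$ can be chosen in a fixed bounded set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $u=(\eta-1)t$ lies in $\eta-1+2R$, so $u=x+y\sqrt{a^2-1}$ with $y$ odd. Multiply $t$ by a power of $\eta$ to make $|y|$ minimal. The corresponding coefficient of $\eta^{\pm1}u$ is $ay\pm x$, so either $|x|\leq(a-1)|y|$ or $|x|\geq(a+1)|y|$. In both cases
\[
|N(u)|\geq2(a-1)=|N(\eta-1)|.
\]
Equality requires $|y|=1$ and $|x|=a-1$, that is, $t\in\{\pm1,\pm\eta^{-1}\}$. The claim follows since $N(u)\in\bZ$.

(2) Any other class has the form $1+x+y\theta+\fa$ with $x,y\in\bR$ and $0<|x|+|y|\leq1$. It contains the points $(x\pm1)+y\theta$ and $x+(y\pm1)\theta$. Among their norms are
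\[
(1-|x|)^2-\theta^2y^2,\qquad x^2-\theta^2(1-|y|)^2.
\]
If $\theta|y|<1$, the first lies in $(-1,1)$. Otherwise the second has absolute value at most $(\theta-1)^2<1$. By compactness, the bound is uniformly smaller than $1$ outside any neighbourhood of $1+\fa$. Now apply Lemma \ref{expansive}.
\end{proof}

For the trace form, $\fb$ is a rectangular lattice:
\begin{equation}\label{rectangle}
\Tr\big((x+y\theta)^2\big)=2(x^2+\theta^2y^2).
\end{equation}
Hence $\xi+\fb$ is the unique point of $\Fb/\fb$ farthest from the origin, and its shortest representatives are $\pm\xi$ and $\pm\xi'$.

\subsection{The realization}

Let $q$ be a totally positive definite form on $F^g$, and let $\bT=\Fb^g/R^g$. An {\bf obstacle} is a pair $(c,w)\in F^g\times\bQ_{\geq0}$. For a non-empty finite set $\cC$ of obstacles, $B>0$ and $y\in\bT$, define
\begin{equation}\label{mu}
\mu_B(y)=\inf N\big(B+w+q(v-c)\big),
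\end{equation}
where $(c,w)$ ranges over $\cC$, and $v\in\Fb^g$ ranges over all lifts of all points of $\pm\eta^\bZ y$.

In \cite[\S4.3]{SW14}, the norm of a CM field is studied on rational translates of invariant subtori, where it becomes a product of positive quadratic polynomials. The functions \eqref{mu} arise in the same way. We add heavily weighted coordinates which confine the maximum to one such translate.

\begin{proposition}\label{realize}
For every sufficiently large integer $B$ there is a definite lattice $\cL_B$ over $F$ with
\[
M(\cL_B)=\sup_{y\in F^g/R^g}\mu_B(y),\qquad \Mb(\cL_B)=\sup_{y\in\bT}\mu_B(y).
\]
If $R=\cO_F$, the underlying module can be taken to be free over $\cO_F$.
\end{proposition}

\begin{proof}
{\bf Step 1.} List the obstacles as $(c_i,w_i)$, $1\leq i\leq k$, allowing repetitions. By \eqref{expand} and the compactness of $\bT$, there is a positive integer $K$ such that, uniformly in $y$,
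\begin{equation}\label{mubound}
B^2\leq\mu_B(y)\leq B^2+(K-1)B+O(1).
\end{equation}
For $s=(s_0,\dots,s_k)$ and $1\leq i\leq k$, put $\phi_i(s)=(s_0-s_i)/(2\xi)$. Let $A>K\theta$ be an integer to be chosen, and define
\begin{align*}
Q_1(s,v)={}&(A-K\theta)\sum_{i=0}^ks_i^2+K\Big(\sum_{i=1}^k\phi_i(s)-\frac{s_0}\xi\Big)^2\\
&+\sum_{i=1}^kw_i\phi_i(s)^2+q\Big(v-\sum_{i=1}^k\phi_i(s)c_i\Big).
\end{align*}
Each of the four terms is totally non-negative, and $Q_1$ is totally positive definite. Put $b=(k+1)(A-K\theta)\xi^2$. The lattice $\cL_B$ is
\[
\Lambda=\fa\oplus\fb^{\oplus(k+1)}\oplus R^g,\qquad Q(t,s,v)=(B-b)t^2+Q_1(s,v).
\]
Suppose $R=\cO_F$. Since $\fa$ is principal, $\Lambda$ is free when the class number of $F$ divides $k+1$, and repetitions allow us to arrange this.

{\bf Step 2.} Let $h$ be the class of $(\xi,\dots,\xi)$ modulo $\fb^{\oplus(k+1)}$. For $1\leq i\leq k$, let $\sigma_i\in h$ have entry $-\xi$ in position $i$ and $\xi$ elsewhere. Then
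\begin{equation}\label{sheets}
Q_1(\pm\sigma_i,v)=b+w_i+q(v\mp c_i).
\end{equation}
We claim that the following hold when $A$ is large.
\begin{enumerate}
\item[(a)] If $s\in h$ is not one of the $\pm\sigma_i$, then $\Tr Q_1(s,v)\geq\Tr b+K$ for all $v$.
\item[(b)] If $\varsigma\in(\Fb/\fb)^{k+1}$ differs from $h$ and $y\in\bT$, then some point in the orbit of $(\varsigma,y)$ has a lift $(s,v)$, in a fixed bounded set, with $\Tr Q_1(s,v)\leq\Tr b-1$.
\end{enumerate}

For (a), write an entry of $s$ as $(x+y\theta)/2$ with $x,y$ odd. Its contribution to the trace of the first term of $Q_1$ is
\[
\tfrac A2(x^2+\theta^2y^2)-K\theta^2xy.
\]
For large $A$ this is smallest at $x=y=\pm1$, and is larger by at least $K$ at every other odd pair. We may therefore assume that all entries are $\pm\xi$, and, changing sign, that $s_0=\xi$. If $l$ entries equal $-\xi$, then the second term of $Q_1$ is $K(l-1)^2$. This proves (a), because $l\neq1$.

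For (b), use Lemma \ref{expansive} to move $\varsigma$ to distance at least $\rho$ from $h$. By \eqref{rectangle}, its shortest lift satisfies
\[
\sum_i\Tr(s_i^2)\leq(k+1)\Tr(\xi^2)-\rho_1,
\]
where $\rho_1>0$ is independent of $\varsigma$ and $A$. Choose $v$ in a bounded fundamental domain. Then $\Tr Q_1(s,v)\leq\Tr b-\rho_1A+O(1)$, with a constant independent of $A$. This proves (b). Fix $A$ accordingly.

{\bf Step 3.} We evaluate $m_{\cL_B}(\tau,\varsigma,y)$ for large $B$. All implied constants below are independent of $B$ and of the point.

If $\tau\neq1+\fa$, Lemma \ref{unary}(2) bounds this value by $\lambda^2B^2+O(B)<B^2$. If $\tau=1+\fa$ and $\varsigma\neq h$, take $t=1$. Then (b) and \eqref{expand} give the bound $B^2-B+O(1)<B^2$.

It remains to consider lifts $(t,s,v)$ of $(1+\fa,h,y)$. If $t\notin\pm\eta^\bZ$, then Lemma \ref{unary}(1) gives
\[
N(Q(t,s,v))\geq\lambda^{-2}N(B-b)>\mu_B(y).
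\]
Up to multiplication by $\pm\eta^\bZ$, the other lifts are exactly the vectors $(1,s,v)$, where $s\in h$ and $v$ lifts a point of $\pm\eta^\bZ y$. If $s$ is not one of the $\pm\sigma_i$, then (a) yields
\begin{align*}
N(Q(1,s,v))&\geq N(B-b)+\big(B-\max(b,b')\big)\Tr Q_1(s,v)\\
&\geq B^2+KB-O(1),
\end{align*}
which again exceeds $\mu_B(y)$ by \eqref{mubound}. By \eqref{sheets}, the remaining vectors give precisely the terms in \eqref{mu}. Therefore
\[
m_{\cL_B}(1+\fa,h,y)=\mu_B(y)\geq B^2.
\]
Since $1+\fa$ and $h$ are rational, both formulas follow.
\end{proof}

\section{An extremal problem solved by paperfolding}\label{secfold}

\subsection{The functional}

Put
\[
\alpha=\frac{\eta}{20a},\qquad \kappa=\eta^r,\qquad \beta=\kappa^2,\qquad z=\beta^{-1},
\]
where $r$ is a large integer. Note that $0<13\alpha'<\alpha<1/10$. In this section all these quantities are treated as real numbers, and implied constants depend only on $a$.

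For a sequence of signs $\omega=(\omega_i)_{i\geq1}$ and $e\in\bZ/3\bZ$, define
\[
\chi_e(\omega,i)=(-1)^{\#\{1\leq l\leq i:\ l+\omega_l\equiv e\bmod3\}},\qquad
f_e(\omega)=\sum_{i\geq0}\chi_e(\omega,i)z^i.
\]
Set
\begin{align*}
\Phi(\omega)&=\big(\kappa^{-1}f_0(\omega)-\alpha\big)^2+z\big(f_1(\omega)^2+f_2(\omega)^2\big),\\
\Psi(\omega)&=\big(\kappa^{-1}f_0(\omega)+\alpha'\big)^2+z\big(f_1(\omega)^2+f_2(\omega)^2\big).
\end{align*}
For large $r$ we have $1/2\leq f_e\leq3/2$ and $0\leq\Phi,\Psi\leq1$. For $X\geq1$, let
\begin{align*}
H_X(\omega,\tilde\omega)&=(X+\Phi(\omega))(X+\Psi(\tilde\omega)),\\
G_X(\omega,\tilde\omega)&=\min\big(H_X(\omega,\tilde\omega),H_X(\tilde\omega,\omega)\big).
\end{align*}
These functions are continuous for the product topology.

A two-sided sequence $\ell\in\{\pm1\}^\bZ$ has, at each position $n$, a future and a past:
\[
\ell^{n+}=(\ell_{n+i})_{i\geq1},\qquad \ell^{n-}=(-\ell_{n-i})_{i\geq1}.
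\]
We want to maximize
\[
J_X(\ell)=\inf_{n\in2\bZ}G_X(\ell^{n+},\ell^{n-}).
\]

\subsection{The optimal sequence}

Define $\ell^*_0=1$ and
\[
\ell^*_{2^\nu(2j+1)}=(-1)^j\varepsilon_\nu\qquad(\nu\geq0,\ j\in\bZ),
\]
and put $\omega^*=(\ell^*_i)_{i\geq1}$. For any signs $\varepsilon_\nu$ this is a paperfolding sequence \cite{DMP82}. Exactly one of $2^\nu\pm1$ is divisible by $3$, so we can choose the $\varepsilon_\nu$ successively to ensure that
\begin{equation}\label{choice}
\chi_0(\omega^*,2^\nu)=1\qquad(\nu\geq0).
\end{equation}
Write $v_2$ for the $2$-adic valuation. For $i\neq0$ we have
\begin{equation}\label{fold}
\ell^*_{-i}=-\ell^*_i,\qquad
\ell^*_{n+i}=\begin{cases}\ell^*_i&\text{if }v_2(n)\geq v_2(i)+2,\\-\ell^*_i&\text{if }v_2(n)=v_2(i)+1.\end{cases}
\end{equation}
Put $H_X^*=H_X(\omega^*,\omega^*)$.

\begin{lemma}\label{compare}
If $r$ is sufficiently large, the following holds for all $X\geq1$ and all $T=2^\nu$. Suppose that $\omega_i=\tilde\omega_i=\omega_i^*$ for $i<T$.
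\begin{enumerate}
\item If $\omega_T=\tilde\omega_T=-\omega^*_T$, then $G_X(\omega,\tilde\omega)>H_X^*$.
\item If $\omega_T\neq\tilde\omega_T$, then $G_X(\omega,\tilde\omega)<H_X^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon=1$ if $\omega_T\neq\omega^*_T$, and $\epsilon=0$ otherwise. Define $\tilde\epsilon$ likewise. By \eqref{choice},
\[
f_0(\omega)-f_0(\omega^*)=-2\epsilon z^T+O(z^{T+1}),
\]
and $f_e(\omega)-f_e(\omega^*)=O(z^T)$ for every $e$. It follows that
\begin{align*}
\Phi(\omega)-\Phi(\omega^*)&=4\kappa^{-1}z^T\big(\alpha\epsilon+O(\kappa^{-1})\big),\\
\Psi(\tilde\omega)-\Psi(\omega^*)&=4\kappa^{-1}z^T\big(-\alpha'\tilde\epsilon+O(\kappa^{-1})\big).
\end{align*}
Multiply the first line by $X+\Psi(\tilde\omega)$ and the second by $X+\Phi(\omega^*)$, and add. This gives
\[
H_X(\omega,\tilde\omega)-H_X^*=4X\kappa^{-1}z^T\big(\lambda_1\alpha\epsilon-\lambda_2\alpha'\tilde\epsilon+O(\kappa^{-1})\big)
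\]
with $\lambda_1,\lambda_2\in[1,2]$. For large $r$, the right side is positive when $\epsilon=\tilde\epsilon=1$, and negative when $(\epsilon,\tilde\epsilon)=(0,1)$. Both claims follow, since $G_X$ takes the minimum over the two orders.
\end{proof}

\begin{proposition}\label{optimum}
For $r$ as in Lemma \ref{compare}, we have $J_X(\ell)\leq H_X^*$ for every $\ell$. The supremum of $J_X$ over periodic sequences equals $H_X^*$.
\end{proposition}

\begin{proof}
Suppose $J_X(\ell)\geq H_X^*$. We construct residue classes $C_\nu\subset2\bZ$ modulo $2^{\nu+1}$ such that
\begin{equation}\label{induct}
\ell^{n+}_i=\ell^{n-}_i=\omega^*_i\qquad(n\in C_\nu,\ 1\leq i<2^\nu).
\end{equation}
Start with $C_0=2\bZ$. Given $C_\nu$, put $T=2^\nu$. Lemma \ref{compare}(2) forces $\ell^{n+}_T=\ell^{n-}_T$ for every $n\in C_\nu$. Since
\[
\ell^{(n+2T)-}_T=-\ell^{n+}_T,
\]
this common value alternates along $C_\nu$. Let $C_{\nu+1}$ be the class on which it equals $\omega^*_T$. For $n\in C_{\nu+1}$ and $T<i<2T$, apply \eqref{induct} at $n\pm2T$. Together with \eqref{fold}, it gives
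\[
\ell^{n\pm}_i=-\ell^{(n\pm2T)\mp}_{2T-i}=-\omega^*_{2T-i}=\omega^*_i.
\]
This completes the induction. Taking $n\in C_\nu$ and letting $\nu\to\infty$, we obtain $J_X(\ell)\leq H_X^*$ by continuity. The upper bound therefore holds for all $\ell$.

For the lower bound, fix $\nu$ and let $\ell$ be obtained from $\ell^*$ by putting $1$ at every multiple of $2^{\nu+1}$. Then $\ell$ has period $2^{\nu+2}$. Let $n$ be even.

If $v_2(n)=j+1\leq\nu+1$, then \eqref{fold} shows that $\ell^{n+}$ and $\ell^{n-}$ agree with $\omega^*$ before position $2^j$, and that both differ from it at $2^j$. So $G_X(\ell^{n+},\ell^{n-})>H_X^*$ by Lemma \ref{compare}(1).

If $2^{\nu+2}\mid n$, then both sequences agree with $\omega^*$ before position $2^{\nu+1}$. Hence $J_X(\ell)\geq H_X^*-o(1)$ as $\nu\to\infty$.
\end{proof}

\subsection{Transcendence}

For a finite word $\mathsf V$ and $1<\gamma<2$, let $\mathsf V^\gamma$ denote $\mathsf V$ followed by its prefix of length $\lceil(\gamma-1)|\mathsf V|\rceil$. We use the following consequence of the Subspace Theorem.

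\begin{theorem}[Adamczewski--Bugeaud {\cite[Theorem 5]{AB07}}]\label{AB}
Let $\beta$ be a Pisot number, and let $(u_i)$ be a bounded sequence of integers which is not eventually periodic. Suppose that, for some fixed $\gamma\in(1,2)$, it has prefixes $\mathsf U_j\mathsf V_j^\gamma$ with $|\mathsf V_j|$ increasing and $|\mathsf U_j|/|\mathsf V_j|$ bounded. Then $\sum_i u_i\beta^{-i}$ is either transcendental or in $\bQ(\beta)$.
\end{theorem}

\begin{lemma}\label{transc}
The number $f_0(\omega^*)$ is transcendental.
\end{lemma}

\begin{proof}
Put $u_i=\chi_0(\omega^*,i)$. We have $u_i\neq u_{i-1}$ exactly when $3\mid i+\omega_i^*$, so the sequence $(u_i)$ determines $\omega^*_i$ for $3\nmid i$. Suppose it has an eventual period $T$, which we may take divisible by $6$. Choose a large $i$ with $3\nmid i$ and $v_2(i)=v_2(T)-1$. Then $\omega^*_{i+T}=\omega^*_i$, contrary to \eqref{fold}. Thus $(u_i)$ is not eventually periodic.

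If $3\cdot2^{\nu+1}$ divides $n\geq0$, then \eqref{fold} gives $u_{n+i}=u_nu_i$ for $0\leq i<2^\nu$. Two of the three positions $0$, $6\cdot2^\nu$ and $12\cdot2^\nu$ have the same value of $u_n$. Hence the sequence has a prefix $\mathsf U\mathsf V^{13/12}$ with $|\mathsf U|\leq|\mathsf V|$ and $|\mathsf V|\geq6\cdot2^\nu$. Since $\beta$ is a Pisot number, Theorem \ref{AB} applies.

It remains to exclude $f_0(\omega^*)\in F$. In that case the tails $t_i=\sum_{j\geq0}u_{i+j}z^j$ belong to $F$ and satisfy
\[
t_{i+1}=\beta(t_i-u_i),\qquad t'_{i+1}=z(t'_i-u_i).
\]
They have bounded denominators and are bounded in both embeddings, so they take finitely many values. As $u_i$ is the sign of $t_i$, the sequence $(u_i)$ would be eventually periodic, a contradiction.
\end{proof}

\section{Euclidean minima over real quadratic fields}\label{secproof}

\subsection{An invariant set in the torus}

Call a sequence $d=(d_n)_{n\in\bZ}$ of vectors in $\{\pm1\}^{\bZ/3\bZ}$ {\bf admissible} if, for every $n$, the vectors $d_{n-1}$ and $d_n$ differ in exactly one coordinate, and that coordinate is not $n\bmod3$. Write it as $n+\ell_n\bmod3$ with $\ell_n=\pm1$, and call $\ell$ the {\bf label sequence} of $d$. Every $\ell$ occurs in this way, and $d$ is periodic whenever $\ell$ is.

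Define $x_n(d)\in\Fb^3=\bR^3\times\bR^3$ by
\[
x_n(d)^+=\kappa^{-1}\sum_{i\geq0}z^id_{n+i},\qquad
x_n(d)^-=-\kappa^{-1}\sum_{i\geq0}z^id_{n-1-i}.
\]
With $\beta$ and $\kappa$ acting as elements of $F$, we have
\begin{equation}\label{digits}
\beta x_n(d)-x_{n+1}(d)=\kappa d_n\in R^3.
\end{equation}
Let $d_{n,e}$ denote coordinate $e$ of $d_n$. Counting sign changes shows that
\begin{equation}\label{coords}
\begin{split}
x_n(d)^+_{n+e}&=\kappa^{-1}d_{n,n+e}\,f_e(\ell^{n+}),\\
x_n(d)^-_{n-e}&=-\kappa^{-1}d_{n-1,n-e}\,f_e(\ell^{n-}).
\end{split}
\end{equation}
We now fix $r$ so large that the results of Section \ref{secfold} hold and that every $x_n(d)$ has Euclidean length at most $1/8$.

A fourth coordinate will record the time. Put
\[
p_j=\frac{\eta^j}{\eta^{12r}-1}\in F.
\]
Modulo $R$, this sequence has period $12r$. The $24r$ classes $\pm p_j$, $0\leq j<12r$, are distinct, because every non-zero $\eta^j\pm1$ in this range has smaller absolute norm than $\eta^{12r}-1$.

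On $F^4$ take the form
\[
q(v)=v_0^2+v_1^2+v_2^2+Ev_3^2,
\]
where the integer $E$ is so large that $E\Tr(u^2)\geq1$ for all non-zero $u\in(\eta^{12r}-1)^{-1}R$. Distances in $\Fb^4$ and in $\bT=\Fb^4/R^4$ are measured by $\|v\|^2=\Tr q(v)$. Non-zero vectors of $R^3$ have length at least $\sqrt2$.

For admissible $d$, let $y(d)\in\bT$ be the class of $(x_0(d),p_0)$. By \eqref{digits},
\[
\beta^ny(d)=(x_n(d),p_{2rn})\quad\text{in }\bT.
\]
In particular, if $d$ is periodic, then $y(d)$ is fixed by a positive power of $\beta$, and so is rational. Let
\[
\Sigma=\{\pm\eta^jy(d): j\in\bZ,\ d\text{ admissible}\}.
\]
Shifts by multiples of $6$ preserve admissibility. Consequently $\Sigma$ is compact, and its points with last coordinate $p_{2rn}$ are exactly the classes of $(x_n(d),p_{2rn})$ with $d$ admissible.

\begin{lemma}\label{isolating}
There is $\delta>0$ such that any point whose orbit stays within distance $\delta$ of $\Sigma$ belongs to $\Sigma$.
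\end{lemma}

\begin{proof}
Let $y$ be such a point, with $\delta$ small. By Lemma \ref{expansive}, its last coordinate is one of the $\pm p_j$, and we may assume it is $p_0$. For each $n$ there are then an admissible sequence $d^n$ and a lift $v_n\in\Fb^3$ of the first three coordinates of $\beta^ny$ such that $\|v_n-x_n(d^n)\|\leq\delta$.

By \eqref{digits}, the vector $\beta v_n-v_{n+1}-\kappa d^n_n\in R^3$ lies within $(\beta+1)\delta$ of
\[
x_{n+1}(d^n)-x_{n+1}(d^{n+1}).
\]
The latter has length at most $1/4$. If $(\beta+1)\delta<\kappa^{-1}$, it follows that
\[
\beta v_n-v_{n+1}=\kappa d^n_n,\qquad \|x_{n+1}(d^n)-x_{n+1}(d^{n+1})\|<\kappa^{-1}.
\]
Comparing the leading terms of the minus components gives $d^n_n=d^{n+1}_n$.

Put $d_n=d_n^n$. Then $(d_{n-1},d_n)=(d^n_{n-1},d^n_n)$ for every $n$, so $d$ is admissible. The vectors $v_n-x_n(d)$ form a bounded two-sided orbit of $\beta$ in $\Fb^3$, and hence vanish. Therefore $y=y(d)$.
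\end{proof}

\subsection{Choice of the obstacles}

Let $\mathbf e_n$ be the standard basis vector of $F^3$ with index $n\bmod3$. Consider the twelve points
\[
Y_0=\big\{(\gamma\mathbf e_n,p_{2rn}): n\in\{0,2,4\},\ \gamma\in\{\pm\alpha,\pm\alpha'\}\big\}\subset F^4.
\]

\begin{lemma}\label{active}
Let $d$ be admissible with label sequence $\ell$, and let $X\geq2$. The infimum of $N(X+q(v-c))$, over $c\in Y_0$ and lifts $v$ of points of $\pm\eta^\bZ y(d)$, equals $J_X(\ell)$.
\end{lemma}

\begin{proof}
Terms with $\|v-c\|\geq1$ are at least $X^2+X$. Suppose $\|v-c\|<1$. By the choice of $E$, the last coordinates of $v$ and $c$ are equal. Thus $v$ lifts $\beta^ny(d)$ for an even $n$, and
\[
v-c=(x_n(d)+u-\gamma\mathbf e_n,0),\qquad u\in R^3.
\]
Since $\|x_n(d)-\gamma\mathbf e_n\|<1/4$, we must have $u=0$. Conversely, every even $n$ and every $\gamma\in\{\pm\alpha,\pm\alpha'\}$ give such a term, and this term is smaller than $X^2+X$.

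Fix $n$, and put $s=d_{n,n}=d_{n-1,n}$. By \eqref{coords}, the two components of $q(v-c)$ are
\[
\begin{cases}
\big(\Phi(\ell^{n+}),\Psi(\ell^{n-})\big)&\text{if }\gamma=s\alpha,\\
\big(\Psi(\ell^{n+}),\Phi(\ell^{n-})\big)&\text{if }\gamma=-s\alpha'.
\end{cases}
\]
The smaller of these two terms is $G_X(\ell^{n+},\ell^{n-})$.

In either case, replacing $\gamma$ by $-\gamma$ increases one component by at least $2\kappa^{-1}\alpha$ and decreases the other by at most $6\kappa^{-1}\alpha'$. All the factors of the norm lie in $[X,2X]$, and $\alpha>6\alpha'$, so the norm increases. The other two values of $\gamma$ therefore do not affect the infimum.
\end{proof}

Take $\delta$ from Lemma \ref{isolating}. By compactness and the density of rational points, there is a finite set $Y_1\subset F^4$ with the following properties, distances being taken in $\bT$:
\begin{itemize}
\item each point at distance at least $\delta$ from $\Sigma$ is within $\delta/4$ of $Y_1$;
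\item each point of $Y_1$ is at distance at least $3\delta/4$ from $\Sigma$.
\end{itemize}
Put $S=\Phi(\omega^*)+\Psi(\omega^*)$, and choose non-negative rationals $w_0,w_1$ such that
\begin{equation}\label{weights}
2w_1+\frac{\delta^2}{16}<2w_0+S<2w_1+\frac{9\delta^2}{16}.
\end{equation}
Our set of obstacles is
\[
\cC=(Y_0\times\{w_0\})\cup(Y_1\times\{w_1\}).
\]

\begin{proposition}\label{value}
For this $\cC$ and all sufficiently large $B$,
\[
\sup_{y\in F^4/R^4}\mu_B(y)=\sup_{y\in\bT}\mu_B(y)=H^*_{B+w_0}.
\]
\end{proposition}

\begin{proof}
Note that $H^*_{B+w_0}=B^2+(2w_0+S)B+O(1)$.

If $y\notin\Sigma$, then by Lemma \ref{isolating} its orbit comes within $\delta/4$ of $Y_1$. So \eqref{expand} and \eqref{weights} give, uniformly in $y$,
\[
\mu_B(y)\leq B^2+\Big(2w_1+\frac{\delta^2}{16}\Big)B+O(1)<H^*_{B+w_0}.
\]

If $y\in\Sigma$, we may assume $y=y(d)$, since $\mu_B$ is invariant under $\pm\eta^\bZ$. Every term of \eqref{mu} coming from $Y_1$ is at least
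\[
B^2+\Big(2w_1+\frac{9\delta^2}{16}\Big)B>H^*_{B+w_0}.
\]
By Lemma \ref{active}, the infimum of the terms coming from $Y_0$ is $J_{B+w_0}(\ell)$, which is at most $H^*_{B+w_0}$ by Proposition \ref{optimum}. Hence
\[
\mu_B(y(d))=J_{B+w_0}(\ell).
\]
Periodic label sequences give rational points, so Proposition \ref{optimum} determines both suprema.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{realize} and \ref{value}, for every sufficiently large integer $B$ there is a definite lattice $\cL_B$ with
\[
M(\cL_B)=\Mb(\cL_B)=\big(B+w_0+\Phi(\omega^*)\big)\big(B+w_0+\Psi(\omega^*)\big).
\]
The numbers $w_0$, $\Phi(\omega^*)$ and $\Psi(\omega^*)$ do not depend on $B$. Suppose the right side is algebraic for two different values of $B$. Then the sum and the product of $\Phi(\omega^*)$ and $\Psi(\omega^*)$ are algebraic, and so is their difference. But
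\[
\Psi(\omega^*)-\Phi(\omega^*)=2\kappa^{-1}(\alpha+\alpha')f_0(\omega^*)+\alpha'^2-\alpha^2
\]
is transcendental by Lemma \ref{transc}. Therefore $M(\cL_B)$ is transcendental for all large $B$, with at most one exception.

If $R=\cO_F$, choose the module free as in Proposition \ref{realize}. Multiplying the form by a positive integer makes its coefficients integral, and multiplies both minima by the square of that integer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{notattained}]
By Lemma \ref{basic}, $\Spec(\cL)\subset\bQ$. Its supremum is irrational, so it lies outside $\Spec(\cL)$ and is an accumulation point of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Proposition \ref{positive} shows that (i) implies (ii), and Lemma \ref{basic} shows that (ii) implies (iii). Clearly (iii) implies (iv). Finally, (iv) implies (i) by Theorem \ref{main}.
\end{proof}

\end{document}
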